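\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{Athm}{Theorem}
\renewcommand{\theAthm}{\Alph{Athm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T(S)}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathsf M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dv}{div}

\title{Sharp growth and finite length degenerations of the covariance metric in the Blaschke locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of the covariance metric along rays of cubic differentials in the Blaschke locus: length equals the increase of the logarithm of the area, up to a bounded error. In particular, every ray minimizes distance up to an additive constant. We also show that a noded Blaschke metric can be approached in finite length exactly when its area is finite, which answers a question of Dai and Eptaminitakis. Both results rest on estimates for the variance of the geodesic flow that remain valid as the surface degenerates.
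\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $\mathscr G\ge2$. The Weil--Petersson metric on the Teichm\"uller space $\T$ is incomplete, since a curve can be pinched in finite length \cite{Wo1}, and its completion is obtained by adding noded surfaces \cite{Ma}. It can also be described as a variance for the geodesic flow \cite{Mc}. Guillarmou, Knieper and Lefeuvre \cite{GKL} used this description to extend it to a Riemannian metric $G$ on the space of isotopy classes of negatively curved metrics, called the \emph{covariance metric} in \cite{DE}.

In this paper we study $G$ on the \emph{Blaschke locus} $\B$. A hyperbolic metric $\sigma$ and a holomorphic cubic differential $q$ determine a unique conformal metric $g$, the \emph{Blaschke metric}, which solves Wang's equation $K_g=-1+2|q|_g^2$. The space $\B$ of isotopy classes of these metrics contains $\T$. It is the quotient by the circle of the bundle of cubic differentials over $\T$ \cite{OT,DE}, and hence of the Hitchin component for $\mathrm{PGL}(3,\mathbb R)$ \cite{Lo1,Lab}. We write $\dist_G$ for the length distance of $G$ on $\B$.

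\subsection{Growth along rays}
For $q\ne0$, let $g_t$, $t\ge0$, be the Blaschke metric of $(\sigma,\sqrt t\,q)$. Let $A_t$ be its area, so that $A_0=4\pi(\mathscr G-1)$, and let $\Len(s,t)$ be the length of this \emph{ray} between $g_s$ and $g_t$. Dai and Eptaminitakis \cite{DE} proved that rays have infinite length, and that certain rays coming from orbifolds are geodesics. Their argument gives $\Len(0,t)\ge c(\sigma,q)\log t$ for large $t$, and no upper bound. Our main result gives the exact growth.

\begin{Athm}[Sections \ref{ss:length} and \ref{ss:thin}]\label{A}
For every $\varepsilon>0$ there is $C=C(\mathscr G,\varepsilon)$ with the following property. If $\sigma$ has systole at least $\varepsilon$, then for every $q\neq0$ and all $0\le s\le t$,
\[
\log\frac{A_t}{A_s}\ \le\ \dist_G(g_s,g_t)\ \le\ \Len(s,t)\ \le\ \log\frac{A_t}{A_s}+CA_s^{-1/5}.
\]
In particular $\dist_G(g_t,\T)=\log A_t+O(1)$, and every ray satisfies
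\[
\Len(0,t)=\tfrac13\log t+\mathrm{const}+O(t^{-1/15})\qquad(t\to\infty).
\]
The upper bound for $\Len$ is false if $C$ is required to be independent of $\varepsilon$.
\end{Athm}

No assumption is made on the zeros of $q$. The lower bound is elementary, and it holds for all paths of negatively curved metrics. The content of the theorem is the upper bound. We do not claim that the exponent $1/5$ is optimal.

\subsection{Paths of finite length}
The introduction of \cite{DE} asks whether a path outside $\T$ can leave all compact sets of $\B$ and have finite length. To describe the possible limits, let $\overline Q$ be the bundle of \emph{regular cubic differentials} over the Deligne--Mumford compactification, modulo the circle action. These differentials have poles of order at most three at the nodes, with opposite residues on the two branches. Loftin \cite{Lo3} showed that they describe the degenerations of convex projective structures along necks. The residues vanish exactly for the structures of finite area \cite{BH}. Forgetting the marking maps $\B$ to $\overline Q$.

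\begin{Athm}[Section \ref{s:finite}]\label{B}
A point $(\Sigma_0,q_0)\in\overline Q$ with $\Sigma_0$ noded is an accumulation point of a path of finite length in $\B$ if and only if all residues of $q_0$ vanish. In that case it is the limit of a smooth path along which the remaining length is $O(\sqrt{\ell})$, where $\ell$ is the hyperbolic systole. If $q_0\ne0$, this path stays at a positive distance from $\T$. Every path of finite length either converges in $\B$ or accumulates at a noded point with zero residues.
\end{Athm}

This falls short of a full analogue of Masur's theorem. We do not prove that a path of finite length has only one accumulation point, nor that two paths with the same limit define the same point of the metric completion.

The last sentence of Theorem \ref{B} requires control of $G$ at $\T$, where $\B$ is singular. It is shown in \cite{DE} that $\B\setminus\T$ is a smooth manifold, and \cite[\S5.4]{DE} asks whether $G$ is of edge type near $\T$. A small extension of their argument shows that it is, in the bi-Lipschitz sense. The map $q\mapsto q\otimes\bar q$ embeds $\B$ in the real vector bundle $\mathcal E\to\T$ of Hermitian elements of $H^0(K^3)\otimes\overline{H^0(K^3)}$.

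\begin{Athm}[Section \ref{ss:edge}]\label{C}
The metric $G$ is the restriction to $\B$ of a smooth Riemannian metric on a neighborhood of $\B$ in $\mathcal E$. Near each point of $\T$ it is bi-Lipschitz to $G_{WP}+d\varrho^2+\varrho^2G_{FS}$, where $\varrho=\|q\|^2$ and $G_{FS}$ is the Fubini--Study metric of $\mathbb CP^{5\mathscr G-6}$.
\end{Athm}

\subsection{Uniform estimates for the variance}
Upper bounds for $G$ are upper bounds for the variance $\V$ defined in Section \ref{ss:cov}. In constant curvature it has an explicit formula in terms of the Laplacian \cite{GM}. In variable curvature, exponential mixing \cite{Liv} gives constants that depend on the surface; see \cite{Moy} for uniform results on random covers of a fixed surface. The following is the simplest case of the estimates we prove. For $F$ of mean zero on $T^1S$, put
$\|F\|_{-1}=\sup\{\langle F,\psi\rangle:\psi\in C^\infty(S),\ \|\nabla\psi\|\le1\}$.
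Thus $\|F\|_{-1}\le\lambda_1^{-1/2}\|F\|$, where $\lambda_1$ is the first nonzero Laplace eigenvalue.

\begin{Athm}[Section \ref{ss:pinched}]\label{D}
Suppose that $-1\le K_g\le-\kappa<0$ and $|\nabla K_g|+|\nabla^2K_g|\le\kappa^{-1}$. There is $C$, depending only on $\kappa$, such that every smooth $F$ of mean zero satisfies
\[
C^{-1}\|F\|_{-1}^2-C\|F\|_{H^1}^2\ \le\ \V(F)\ \le\ C\|F\|_{-1}^2+C\|F\|_{H^1}^2 .
\]
\end{Athm}

\subsection{Outline of the proofs}
\begin{itemize}
\item We solve the damped transport equation $Xu=\epsilon u-F$ and bound the derivatives of an average of $u$ along unstable horocycles by $\V(F)^{1/2}$ and a Sobolev norm of $F$. A Poincar\'e inequality then bounds $\V(F)$ by a multiple of its own square root. The first step is a positive commutator argument in the sense of Mourre, a method applied to horocycle flows in \cite{Ti}. Averaging along leaves is a familiar device, used for instance in \cite{Liv}.
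\item Far out on a ray, the curvature is concentrated near the zeros of $q$ \cite{Lo2,DW}, and the geodesic flow resembles a Lorentz gas with small scatterers and infinite horizon. We control long free flights by summing over corridors, as in \cite{Bl,BBT}. Here the corridors are flat cylinders.
\item Along a plumbing family with zero residues the curvature stays pinched, and Theorem \ref{D} applies.
\end{itemize}

\subsection{Structure of the article}
Section \ref{s:pre} fixes notation and proves Theorem \ref{C}. Section \ref{s:var} contains the variance estimates. Section \ref{s:ray} treats rays and Section \ref{s:finite} treats pinching.

\section{Preliminaries}\label{s:pre}

\subsection{The covariance metric}\label{ss:cov}
For a negatively curved metric $g$ we write $k=-K_g$, $A$ for the area, and $\phi_t$ for the geodesic flow on $T^1S$. Integrals, inner products and norms refer to the Liouville measure $\mu$ of total mass $A$. Functions on $S$ are lifted to $T^1S$, and $\Delta\le0$. For a smooth real function $F$ with mean $\bar F$, set
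\[
\V(F)=\int_{\mathbb R}\langle (F-\bar F)\circ\phi_t,F\rangle\,dt .
\]
The integral converges absolutely \cite{Liv}. A variation $\dot g$ defines $F(x,\xi)=\dot g_x(\xi,\xi)$, whose mean is $\dot A/A$. The covariance metric is
\begin{equation}\label{G}
G(\dot g,\dot g)=A^{-1}\V(F)+(\dot A/A)^2 .
\end{equation}
It is smooth on smooth finite dimensional families, it is invariant under diffeomorphisms, and its kernel consists of the Lie derivatives of $g$; see \cite{GKL} and \cite[\S4.5]{DE}. Since $\V\ge0$,
\begin{equation}\label{lip}
|\log A(g)-\log A(g')|\le\dist_G(g,g').
\end{equation}

\subsection{Blaschke metrics}
A Blaschke metric has $k=1-2|q|_g^2\in(0,1]$ (see \cite{OT}), and $\int k=A_0$. For $q\ne0$, let $Z$ be the set of zeros of $q$. The metric $g_q=(1-k)^{1/3}g$ depends only on $q$ and is flat with cone points at $Z$. Writing $g=e^{2v}g_q$, we have
\begin{equation}\label{v}
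k=1-e^{-6v},\qquad \Delta v=k\quad\text{on }S\setminus Z .
\end{equation}
Since $1-k\le(1-k)^{1/3}\le1$, the area $a(q)$ of $g_q$ satisfies
\begin{equation}\label{area}
a(q)\le A\le a(q)+A_0,\qquad a(\sqrt t\,q)=t^{1/3}a(q).
\end{equation}
Differentiating Wang's equation along a ray gives
\begin{equation}\label{w}
t\,\partial_tg_t=(\tfrac13-w)g_t,\qquad(-\Delta+6-4k)w=\tfrac23k .
\end{equation}
The maximum principle gives $0\le w\le\frac13$, and integration gives $\int w\le A_0/3$.

\begin{lem}\label{harnack}
There is an absolute constant $C_0$ such that every Blaschke metric satisfies
\begin{equation}\label{H}
0<k\le1,\qquad|\nabla k|+|\nabla^2k|\le C_0k .
\end{equation}
\end{lem}

\begin{proof}
As $-1\le K_g<0$, balls of a fixed radius in the universal cover have isothermal coordinates with uniformly bounded conformal factor. In these, $q$ is a bounded holomorphic function, so Wang's equation bounds all derivatives of $g$ and $k$. This proves \eqref{H} where $k\ge1/4$. If $k(x)<1/4$, then $k\le1/2$ on a ball of fixed radius about $x$. There $v\asymp k$ is a positive solution of $\Delta v=(k/v)v$, and the coefficient $k/v$ has bounded derivatives. Harnack's inequality and Schauder estimates finish the proof.
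\end{proof}

\subsection{The Blaschke locus near Teichm\"uller space}\label{ss:edge}

\begin{proof}[Proof of Theorem \ref{C}]
We follow \cite[\S5.3]{DE}. For $\mathsf H=\sum\mathsf H_{ij}q_i\otimes\bar q_j\in\mathcal E$ put $P_{\mathsf H}=\sum\mathsf H_{ij}q_i\bar q_j/\sigma^3$. Over a slice for $\T$, Wang's equation for $g=e^\nu\sigma$ reads
$\Delta_\sigma\nu=2e^\nu-4e^{-2\nu}P_{\mathsf H}-2$.
This makes sense for every $\mathsf H$, and its linearization is invertible at points of $\B$. The implicit function theorem gives a smooth family of negatively curved metrics on a neighborhood in $\mathcal E$ of any such point.

The pullback of $G$ by this family is positive definite. Indeed, if $\dot g$ is a Lie derivative, the conformal class is stationary in $\T$, so $\dot\sigma=0$. Then $\dot\nu$ integrates to zero over all closed geodesics, so $\dot\nu=0$ by \cite{GK}. Hence $P_{\dot{\mathsf H}}=0$, and $\dot{\mathsf H}=0$ by polarization. A partition of unity joins these local metrics. Finally, in a unitary trivialization, the Euclidean metric on Hermitian matrices restricts to the cone $\{q\otimes\bar q\}$ as $d\varrho^2+2\varrho^2G_{FS}$.
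\end{proof}

\section{Uniform estimates for the variance}\label{s:var}

In this section $g$ is any metric satisfying \eqref{H}. Constants depend only on $C_0$ and on the constant in the definition of a weight below. Put $m=1+\log(1/\min k)$.

\subsection{The unstable direction}
Let $X,H,V$ be the geodesic, horizontal and vertical vector fields on $T^1S$. They preserve $\mu$, and $[V,X]=H$, $[H,V]=X$, $[X,H]=-kV$. The Riccati equation $Xr+r^2=k$ has a positive solution $r$ and a negative solution $r_-$, both of class $C^1$ \cite{HP}. We have $\min\sqrt k\le r\le1$. Along an orbit, $r=j'/j$ for a positive, increasing and convex solution $j$ of $j''=kj$. Set
\[
U=H+rV,\qquad\delta=\dv U=Vr,\qquad\text{so that}\quad[X,U]=-rU,\quad U^*=-U-\delta .
\]
Let $h_s$ be the flow of $U$. Write $C^n_U$ for the continuous functions with $n$ continuous derivatives along $h_s$, and $|\psi|_n=\sum_{i\le n}|U^i\psi|$. For a positive continuous function $p$, define
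\[
(X+p)^{-1}\psi=\int_{-\infty}^0\psi\circ\phi_t\,\exp\Big(-\int_t^0p\circ\phi_s\,ds\Big)dt,\qquad R_n=(X+nr)^{-1},\quad R=R_1 .
\]
These operators are positive and decrease with $p$. We have $Rk=r$ and $Rr=1$. For $\psi\ge0$, the resolvent identity gives $R_2(rR\psi)\le R\psi$. For $p,\psi\in C^1_U$, differentiation under the integral gives
\begin{equation}\label{comm}
U(X+p)^{-1}\psi=(X+p+r)^{-1}\big(U\psi-(Up)(X+p)^{-1}\psi\big).
\end{equation}

\begin{lem}\label{ric}
We have $k\le Cr$, $|r|_2\le Cr$ and $|\delta|_1\le C$. Moreover $|(X+r+\epsilon)^{-1}\psi|_2\le CR|\psi|_2$ for $\psi\in C^2_U$ and $\epsilon\ge0$.
\end{lem}

\begin{proof}
The first bound follows from $r=Rk$, $r\le1$ and \eqref{H}. Applying $U$ to the Riccati equation gives $Ur=R_3(Uk)$, and then $U^2r=R_4(U^2k-3(Ur)^2)$ by \eqref{comm}. As $|k|_2\le Ck$ and $R_2(r^2)=R_2(rRk)\le r$, both are $O(r)$. Applying $V$ instead gives $\delta=-R(Ur)$, so $U\delta=-R_2(U^2r+\delta\,Ur)$. Both are bounded because $Rr=1$. For the last claim, apply \eqref{comm} twice and use $|r|_2\le Cr$ and $R_2(rR\,\cdot)\le R$.
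\end{proof}

\subsection{The damped transport equation}
Fix a smooth $F$ of mean zero and $\epsilon>0$. Let $u_n=\int_0^ne^{-\epsilon t}F\circ\phi_t\,dt$. These smooth functions converge uniformly to a function $u$ with $Xu=\epsilon u-F$. Hence
\[
\V_\epsilon:=2\langle u,F\rangle=2\epsilon\|u\|^2,\qquad\|Xu\|\le\|F\| .
\]
As $\epsilon\to0$, we have $\V_\epsilon\to\V(F)$ and $\epsilon\|u\|\to0$. Put
\[
E=\V_\epsilon^{1/2}+\|F\|+\|VF\|+\|UF/\sqrt r\| .
\]

Let $Y$ be a vector field whose coefficients in the frame $X,U,V$ lie in $C^1_U$. Then $\Lambda_t(Y)=\int Y(F\circ\phi_t)$ is bounded for $t\ge0$. To see this, expand $Y$ in the frame $X,U,H+r_-V$. The first and third fields give bounded derivatives of $F\circ\phi_t$, and the $U$ term can be integrated by parts. So we may define
\[
u[Y]=\lim_{n\to\infty}\int Yu_n=\int_0^\infty e^{-\epsilon t}\Lambda_t(Y)\,dt .
\]
Suppose $[X,Y]$ is a field of the same kind. Then $\partial_t\Lambda_t(Y)=-\Lambda_t([X,Y])$, and therefore
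\begin{equation}\label{lie}
u\big[[X,Y]+\epsilon Y\big]=\int YF .
\end{equation}

\begin{lem}\label{basic}
For $b\in C^2_U$ we have $|u[bX]|\le E\|b\|$ and
\[
\text{\rm(i) }|u[bU]|\le CE\Big\|\frac{|b|_2}{\sqrt r}\Big\|,\qquad
\text{\rm(ii) }|u[bU]|\le CE\big\|\sqrt r\,R|b|_2\big\|,\qquad
\text{\rm(iii) }|u[bV]|\le CE\Big\|\frac{R|b|_2}{\sqrt r}\Big\|.
\]
\end{lem}

\begin{proof}
The first bound is clear. Let $\varphi$ maximize $2\langle u,\psi\rangle-\|\psi\|^2-\|U\psi\|^2$ on the Hilbert space $\{\psi\in L^2:U\psi\in L^2\}$. For all $\psi$ in this space,
\begin{equation}\label{EL}
\langle u,\psi\rangle=\langle\varphi,\psi\rangle+\langle U\varphi,U\psi\rangle .
\end{equation}
At $\psi=\varphi\circ\phi_t$ the functional equals
\[
2\langle u\circ\phi_{-t},\varphi\rangle-\|\varphi\|^2-\int\exp\Big(2\int_{-t}^0r\circ\phi_s\,ds\Big)|U\varphi|^2 .
\]
Its derivative at $t=0$ vanishes. Since $\langle u,\varphi\rangle\ge0$, we obtain
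\[
\int r|U\varphi|^2=-\langle Xu,\varphi\rangle\le\langle F,\varphi\rangle=\tfrac12\V_\epsilon-\langle U\varphi,UF\rangle .
\]
Thus $\|\sqrt r\,U\varphi\|\le E$. Taking $\psi=U^*b$ in \eqref{EL} gives $u[bU]=\langle U\varphi,b+UU^*b\rangle$, and (i) follows from Lemma \ref{ric}.

Now let $f=(X+r+\epsilon)^{-1}b$. Then
\[
[X,fU]+\epsilon fU=(b-2rf)U,\qquad[X,fV]+\epsilon fV=bV-fU .
\]
By \eqref{lie}, $u[bU]=2u[rfU]+\int f\,UF$ and $u[bV]=u[fU]+\int f\,VF$. Apply (i) and Lemma \ref{ric} to get (ii) and (iii).
\end{proof}

\subsection{Averaging along horocycles}
Fix $\theta\in C^\infty_c(-1,1)$ with integral one, and set
\[
\M\psi=\int\theta(s)\,\psi\circ h_s\,ds,\qquad\Phi=\M u .
\]
For $N\ge1$, an \emph{$N$-weight} is a smooth function $\chi:S\to(0,1]$ with $|\nabla\chi|\le C\chi$ and
\[
R\chi\le N,\qquad R(r\chi)\le Nr .
\]
For example, $k$ is a $1$-weight, because $Rk=r\le1$.

\begin{prop}\label{key}
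For every $N$-weight $\chi$,
\begin{enumerate}
\item[(a)] $\|\sqrt\chi\,X\Phi\|+\|\sqrt\chi\,H\Phi\|+\|\sqrt\chi\,rV\Phi\|\le C\sqrt{Nm}\,E$;
\item[(b)] $|\langle u-\Phi,\psi\rangle|\le C\sqrt N\,E\,\big\||\psi|_1/\sqrt\chi\big\|$ for all $\psi\in C^1_U$;
\item[(c)] $\|(X\Phi-\M Xu)/\sqrt r\|\le CE$ and $\|\M Xu\|\le C\|F\|$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\psi\ge0$, Cauchy--Schwarz gives $(R\psi)^2\le NR(\psi^2/\chi)$ and $(R(r\psi))^2\le NrR(r\psi^2/\chi)$. We have $\int rR\psi=\int\psi$. Also $\int R(r\psi)\le Cm\int\psi$, because
\[
R^*1=\int_0^\infty\frac{j(0)}{j(t)}\,dt\le\frac{Cm}r .
\]
For the last inequality, use $j(t)\ge(1+rt)j(0)$ up to time $1/\min\sqrt k$, and $j'/j\ge\min\sqrt k$ afterwards. Hence
\begin{equation}\label{schur}
\|\sqrt r\,R\psi\|^2\le N\|\psi/\sqrt\chi\|^2,\qquad\|R(r\psi)/\sqrt r\|^2\le CNm\|\psi/\sqrt\chi\|^2 .
\end{equation}

Use the frame $(Y_1,Y_2,Y_3)=(X,U,rV)$. We have
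\[
[U,X]=rU,\qquad[U,rV]=rX+(Ur/r-\delta)\,rV ,
\]
and these coefficients are bounded in $C^1_U$. So the matrix of $dh_s$ in this frame solves a linear differential equation with coefficients bounded in $C^1$. The same holds for the Jacobian of $h_s$. For $|s|\le1$, both therefore have two bounded derivatives with respect to the endpoint $h_sz$ along the leaf.

Let $b\in C^1$ and $b^*=\int_{-1}^1|b|\circ h_s\,ds$. The chain rule and the substitution $z\mapsto h_sz$ give
\[
\int b\,Y_i(\M u_n)=\int\Big(\sum_l b_lY_l\Big)u_n .
\]
On each leaf, $b_l$ is obtained from $b$ by an integral kernel that is supported within distance one of the diagonal and has two bounded derivatives in the output variable. Thus $|b_l|_2\le Cb^*$. Moreover $\|b^*/\sqrt\chi\|\le C\|b/\sqrt\chi\|$. Letting $n\to\infty$ and using Lemma \ref{basic}(ii), (iii) and \eqref{schur}, we get
\[
|\langle Y_i\Phi,b\rangle|\le C\sqrt{Nm}\,E\,\|b/\sqrt\chi\| .
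\]
This proves (a), since $H=Y_2-Y_3$.

Next, $dh_s(X)=X-(\int_0^sr\circ h_{s'}ds')U$. The same computation gives $\langle X\Phi-\M Xu,b\rangle=u[b_2U]$ with $|b_2|_2\le Crb^*$. So (c) follows from Lemma \ref{basic}(i) and the boundedness of $\M$ on $L^2$.

Finally, $u_n-\M u_n=\int\theta_1(s)(Uu_n)\circ h_s\,ds$, where $\theta_1$ is supported in $[-1,1]$ and is smooth except for a jump at $0$. Hence $\langle u-\Phi,\psi\rangle=u[bU]$ with $|b|_2\le C(|\psi|_1+\psi^*)$. Lemma \ref{basic}(ii) and \eqref{schur} give (b).
\end{proof}

\subsection{Pinched curvature}\label{ss:pinched}

\begin{proof}[Proof of Theorem \ref{D}]
Here $r\ge\sqrt\kappa$, the constant $1$ is a $\kappa^{-1/2}$-weight, and $E\le\V_\epsilon^{1/2}+C\|F\|_{H^1}$. Proposition \ref{key} gives
\[
\|\nabla\Phi\|\le CE,\qquad|\langle u-\Phi,\psi\rangle|\le CE\|\psi\|_{H^1}.
\]
Let $\Phi_0$ be the average of $\Phi$ over the fibers. Then $\|\Phi-\Phi_0\|\le\|V\Phi\|$ and $\|\nabla\Phi_0\|\le\|\nabla\Phi\|$. Therefore
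\[
\tfrac12\V_\epsilon=\langle u-\Phi,F\rangle+\langle\Phi-\Phi_0,F\rangle+\langle\Phi_0,F\rangle\le CE\big(\|F\|_{H^1}+\|F\|_{-1}\big).
\]
Letting $\epsilon\to0$ gives the upper bound.

For the lower bound, solve $-\Delta\psi=F_0$ on $S$, where $F_0$ is the fiber average of $F$. Then $\|\nabla\psi\|=\|F\|_{-1}$, and $\|\nabla^2\psi\|\le\|F\|+\|\nabla\psi\|$ by Bochner's formula. Since $X\psi=-VH\psi$,
\[
\|F\|_{-1}^2=\langle F,\psi\rangle=\epsilon\langle u,\psi\rangle+\langle u-\Phi,X\psi\rangle+\langle V\Phi,H\psi\rangle\le\epsilon\|u\|\|\psi\|+CE(\|F\|+\|F\|_{-1}).
\]
Letting $\epsilon\to0$ gives $\|F\|_{-1}\le C(\V(F)^{1/2}+\|F\|_{H^1})$.
\end{proof}

\section{Rays in the Blaschke locus}\label{s:ray}

Until Section \ref{ss:length}, $g$ is a Blaschke metric with
\begin{equation}\label{thick}
\inj(g)\ge\kappa\sqrt A ,\qquad A\ge A_* .
\end{equation}
The large number $A_*$ and all constants $c,C>0$ depend only on $\mathscr G$ and $\kappa$. The diameter of $g$ is at most $CA/\inj(g)\le C\sqrt A$. Since $k=1$ on $Z$, \eqref{H} gives $m\le C\sqrt A$. Let $d$ be the $g$-distance to $Z$, a set of at most $6\mathscr G-6$ points. Along a geodesic, $J$ denotes the solution of $J''=kJ$ with $J(0)=0$ and $J'(0)=1$.

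\subsection{Concentration of curvature}
Estimates like the next one go back to \cite{Lo2,DW}. We need a two-sided version that is uniform when zeros collide.

\begin{lem}\label{decay}
We have $ce^{-2.5d}\le k\le Ce^{-2.4d}$. Along a geodesic realizing the distance from $Z$, we have $t\le J(t)\le Ct$. The function $w$ of \eqref{w} satisfies $\int e^{4d}(w^2+|\nabla w|^2)\le C$.
\end{lem}

\begin{proof}
Let $0<k_0<1$. By \eqref{H}, a unit ball centered in $\{k>k_0\}$ contributes at least $ck_0$ to $\int k=A_0$. So each component of $\{k>k_0\}$ has diameter at most $C/k_0$. Each component meets $Z$, since by \eqref{v} the function $k$ has no local maximum elsewhere. Hence there is a constant $d_0$ such that $k\le\frac14$ and $5.9v\le k\le6v$ on $\{d\ge d_0\}$.

Let $\varpi$ be $e^{2.4d}$ times a Lipschitz cutoff equal to $0$ for $d\le d_0$ and to $1$ for $d\ge d_0+1$. Multiplying $\Delta v=k$ by $\varpi^2v$ and integrating gives
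\[
5.9\int\varpi^2v^2\le\int|\nabla\varpi|^2v^2\le5.76\int\varpi^2v^2+C .
\]
Together with \eqref{H}, this gives the upper bound for $k$. It follows that $1\le J'\le C$ along geodesics realizing the distance from $Z$. In particular $\int e^{-0.8d}\le C$, and $\Delta d\le C/d$ in the sense of distributions. So $\Delta e^{-2.5d}\ge6e^{-2.5d}$ on $\{d\ge d_1\}$, for a constant $d_1\ge d_0$. There $\Delta v\le6v$, while $k\ge c$ on $\{d\le d_1\}$ by \eqref{H}. The maximum principle gives the lower bound for $k$.

Multiplying \eqref{w} by $e^{4d}w$ gives
\[
\int|\nabla(e^{2d}w)|^2+\int(2-4k)e^{4d}w^2=\tfrac23\int ke^{4d}w .
\]
Here $2-4k\ge1$ on $\{d\ge d_0\}$, $w$ is bounded, and $\|ke^{2d}\|\le C$. The last claim follows.
\end{proof}

Set $D=\frac37\log A$ and $\chi_0(t)=\min(1,e^{-3(t-D)})$. Choose a smooth function $\chi$ on $S$ with $\frac12\chi_0(d)\le\chi\le\chi_0(d)$ and $|\nabla\chi|\le C\chi$. By Lemma \ref{decay},
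\begin{equation}\label{eta}
k\ge c\eta\chi\quad\text{with }\eta=A^{-15/14},\qquad\int_{\{d\ge D-4\}}k\le CDA^{-36/35}.
\end{equation}

\begin{lem}\label{weight}
The function $\chi$ is an $N$-weight with $N\le CA^{2/7}D^{1/2}$.
\end{lem}

\begin{proof}
In the universal cover, a geodesic segment of length $\inj(g)/4$ passes within $\inj(g)/4$ of at most one lift of each zero. So $\int\chi\,dt\le CD$ over such a segment. Consequently, a segment with $\int\chi\,dt=n\ge CD$ has length at least $T_0=cn\sqrt A/D$. By \eqref{eta} it also has $\int k\,dt\ge c\eta n$.

Take two consecutive such segments, starting at time $0$. On the second, $j'\ge c\eta n\,j(0)$ and $j\ge T_0\,j'(0)$. At its end, both $j$ and $j'$ have therefore been multiplied by at least $c\eta nT_0$. This factor is at least $2$ for $n=CA^{2/7}D^{1/2}$. Now
\[
R\chi=\int_{-\infty}^0\chi\,\frac{j(t)}{j(0)}\,dt,\qquad\frac{R(r\chi)}r=\int_{-\infty}^0\chi\,\frac{j'(t)}{j'(0)}\,dt ,
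\]
so both are at most $4n$.
\end{proof}

\subsection{Free flights}

\begin{lem}\label{flight}
The function $\tau=(X+\chi)^{-1}1$ satisfies $\int\tau\le CA^2\log A$.
\end{lem}

\begin{proof}
Call a geodesic segment \emph{free} if it lies in $\{d\ge D-1\}$. Let $p(T)$ be the measure of the set of vectors whose geodesic is free on $[0,T]$. Cut $[0,T]$ into $n\le T/2$ equal intervals. If none of them is free, then $\int_0^T\chi\circ\phi_t\,dt\ge n/2$. So the opposite inequality holds on a set of measure at most $np(T/n)$. Since $\int\tau=\int_0^\infty\int\exp(-\int_0^T\chi\circ\phi_t\,dt)\,d\mu\,dT$, we get
\[
\int\tau\le\sum_{n\ge1}e^{-(n-1)/2}\Big(2nA+n^2\int_0^\infty p\Big).
\]
It remains to prove that $\int_0^\infty p\le CA^2\log A$.

We lift geodesics to the canonical triple cover, on which $g_q$ is a translation surface of area at most $3A$. A \emph{cylinder} is a maximal open flat cylinder in this cover, with an orientation of its core. It is embedded and has a zero on its boundary. Its circumference $L$ and width $W$ satisfy $LW\le3A$. If two cylinders through a point make an angle $\alpha$ with $\sin\alpha\ne0$, a closed geodesic of each crosses the other. So
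\begin{equation}\label{angle}
L'\sin\alpha\ge W,\qquad L\sin\alpha\ge W' .
\end{equation}
On $\{d\ge D-4\}$, the ratio $g/g_q$ is $1+o(1)$ as $A\to\infty$, and $g$-geodesics have flat curvature $O(|\nabla v|)=O(k)$.

\emph{Step 1. If $\gamma$ is free on $[0,4A]$, then $\gamma(0)$ lies in a cylinder with $W\ge D/2$ whose core makes an angle at most $2/L$ with $\gamma'(0)$.}

Use flat coordinates $(x,y)$ at $\gamma(0)$, with $\gamma'(0)$ along the $x$-axis. Let $t_1$ be the supremum of those $t$ for which $[0,t]\times[-1,1]$ is immersed in $\{d>D-4\}$ and the image of $(0,t]\times\{0\}$ misses that of $\{0\}\times[-1,1]$.

The rectangle $[0,t_1)\times(-\frac12,\frac12)$ is embedded. Indeed, two points with the same image could be translated to produce either such an intersection or a closed flat geodesic shorter than $1$, and the latter is excluded by \eqref{thick}. So $t_1\le3A$.

As long as $\gamma$ is a graph $y(x)$ of slope at most one in the wider rectangle, \eqref{H} and \eqref{eta} give $\int|y''|\,dx\le CDA^{-36/35}$. Hence $|y|\le CDA^{-1/35}<\frac12$ on all of $[0,t_1]$, and the wider rectangle lies in $\{d\ge D-3\}$. So $t_1$ is a return time: $(t_1,0)$ and $(0,y_0)$ have the same image for some $|y_0|\le1$. The segment from $(0,0)$ to $(t_1,-y_0)$ is then a closed flat geodesic. It lies at flat distance at least $D/4$ from $Z$, which proves the claim.

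By \eqref{angle}, at most one cylinder with $W\ge D/2$ contains a given vector at an angle at most $3/L$. By continuity, a geodesic that is free on $[0,2T]$, with $T\ge4A$, stays in one such cylinder during $[0,T]$, at an angle at most $2/L$.

\emph{Step 2. Fix a point and a cylinder through it with $W\ge D/2$. Let $\Theta(T)$ be the set of directions whose geodesic is free and stays in this cylinder, at an angle at most $2/L$, during $[0,T]$. Then $\int_1^\infty|\Theta(T)|\,dT\le CW^2$.}

Lift these geodesics to the strip covering the cylinder. The exponential map of the universal cover of $S$ is injective, so comparing areas gives
\[
\int_{\Theta(T)}\int_0^TJ\,dt\le CWT .
\]
As $J\ge t$, we get $|\Theta(T)|\le CW/T$. In every time interval of length $3L$, the geodesic comes within distance $CW$ of $Z$, and there $k\ge e^{-CW}$. Hence $J'(t)\ge ce^{-CW}t^2/L$ for $t\ge8L$. Since $L\le3A\le e^{CW}$, it follows that
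\[
|\Theta(T)|\le CW\min\big(T^{-1},\,e^{CW}T^{-3}\big).
\]
Integration proves the claim.

\emph{Step 3.} By \eqref{angle}, the directions of cylinders through a point with width in $[W,2W]$ are $W^2/(3A)$-separated. So there are at most $CA/W^2$ such cylinders. There are at most $C\log A$ dyadic ranges of widths. Summing Step 2 and integrating over $S$ gives $\int_{8A}^\infty p\le CA^2\log A$. Since $p\le A$, we are done.
\end{proof}

\subsection{The variance along a ray}
We apply Section \ref{s:var} to $F=w-\bar w$. By Lemmas \ref{ric} and \ref{decay}, $\|F\|\le C$ and $\|UF/\sqrt r\|^2\le C\int|\nabla w|^2/k\le C$. Thus
\begin{equation}\label{E}
E\le\V_\epsilon^{1/2}+C .
\end{equation}
For each zero $o_i$, let $B_i\subset T^1S$ consist of the vectors based within distance one of $o_i$. Let $\Phi_i$ be the mean of $\Phi$ on $B_i$. There $k$ and $r$ are bounded below. Proposition \ref{key}(a) for the weight $k$ and the Poincar\'e--Sobolev inequality in dimension three give
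\begin{equation}\label{L6}
\|\Phi-\Phi_i\|_{L^6(B_i)}\le C\sqrt m\,E\le CA^{1/4}E .
\end{equation}

\begin{lem}\label{zeros}
For all $i,l$ we have $|\Phi_i-\Phi_l|\le C(A^{1/3}E+A^{1/2})$.
\end{lem}

\begin{proof}
It suffices to treat a closest pair $o_i,o_l$ across an arbitrary partition of $Z$ into two nonempty sets, since such pairs connect $Z$. Let $\ell\le C\sqrt A$ be their distance. On a shortest geodesic between them, the choice of the pair gives $d\ge\min(t,\ell-t)$.

Lift this geodesic to the universal cover. Let $\Theta\subset B_i$ consist of the vectors in the lift of $B_i$ at its initial point which $\phi_\ell$ sends into the lift of $B_l$ at its endpoint. By convexity, their geodesics stay within distance one of the chosen one. So $k\le Ce^{-2\min(t,\ell-t)}$ along them. Gronwall's inequality on each half gives $J\le C(1+\ell)$ and $j/j(0)\le C(1+\ell)$ on $[0,\ell+1]$.

The bound for $j$ gives $\int_0^\ell r\circ\phi_t\,dt\le C\log A$ on $\Theta$. The bound for $J$ gives $\mu(\Theta)\ge cA^{-1/2}$: from any point within $1/4$ of the initial point, the directions in $\Theta$ sweep out the ball of radius $1/4$ about the endpoint. Also, by \eqref{thick}, an orbit of length $\ell$ spends bounded time in $B_i$, so $\int_0^\ell1_{\phi_t\Theta}\,dt\le C$.

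Write $X\Phi=\M Xu+(X\Phi-\M Xu)$. Proposition \ref{key}(c) and Cauchy--Schwarz give
\[
\frac1{\mu(\Theta)}\int_\Theta|\Phi\circ\phi_\ell-\Phi|\le\frac{C\sqrt\ell+CE\sqrt{\log A}}{\mu(\Theta)^{1/2}}\le CA^{1/2}+CA^{1/3}E .
\]
By \eqref{L6}, the means of $\Phi$ on $\Theta$ and on $\phi_\ell\Theta$ differ from $\Phi_i$ and $\Phi_l$, respectively, by at most $C\mu(\Theta)^{-1/6}A^{1/4}E\le CA^{1/3}E$.
\end{proof}

\begin{prop}\label{main}
Under \eqref{thick}, $\V(w)\le CA^{4/5}$.
\end{prop}

\begin{proof}
Put $\psi=w-\bar w\chi\tau$. From $X\tau+\chi\tau=1$ we get $\int\chi\tau=A$ and $\int\chi\tau^2=\int\tau$. So $\int\psi=0$ and $\int|\psi|\le2\int w\le C$. Since $F=\psi-\bar wX\tau$, $w\ge0$ and $0\le\bar w\le C/A$, Lemma \ref{flight} gives
\begin{equation}\label{split}
\tfrac12\V_\epsilon=\langle u,\psi\rangle-\bar w\langle F-\epsilon u,\tau\rangle\le\langle u,\psi\rangle+C\log A+o(1)\qquad(\epsilon\to0).
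\end{equation}
By \eqref{comm}, $|U\tau|\le C\tau_1$, where $\tau_1=(X+\chi)^{-1}(\chi\tau)$. We have $\int\chi\tau_1^2=\int\chi\tau\tau_1$, so $\int\chi\tau_1^2\le\int\tau$. Lemmas \ref{decay} and \ref{flight} now give
\begin{equation}\label{psi}
\big\||\psi|_1/\sqrt\chi\big\|^2\le C+C\bar w^2\int\tau\le CD .
\end{equation}

Let $\Omega_i\subset T^1S$ consist of the vectors based in the Voronoi cell of $o_i$. The weighted Hardy inequality \cite{Mu} states that, on an interval starting at $\frac12$,
\[
\int|f-f(\tfrac12)|^2\omega\le4\,\sup_s\Big(\int_s^\infty\omega\Big)\Big(\int_{1/2}^s\omega^{-1}\Big)\int|f'|^2\omega .
\]
For $\omega(t)=t\chi_0(t)$ the supremum is at most $CD^3$, and $\int\omega\le CD^2$. Apply this to $\Phi-\Phi_i$ along the parallel vector fields over each geodesic from $o_i$ whose length in the cell is at least one. The rest of $\Omega_i$ lies in $B_i$. Integrating, and using $t\le J\le Ct$, Proposition \ref{key}(a) and \eqref{L6}, we obtain
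\[
\|\sqrt\chi\,(\Phi-\Phi_i)\|_{L^2(\Omega_i)}\le CD^{3/2}\big(\|\sqrt\chi X\Phi\|+\|\sqrt\chi H\Phi\|+\|\Phi-\Phi_i\|_{L^2(B_i)}\big)\le CD^{7/4}A^{11/28}E .
\]
Here we used $Nm\le CA^{11/14}D^{1/2}$, from Lemma \ref{weight}. Since $\int\psi=0$,
\[
\langle u,\psi\rangle=\langle u-\Phi,\psi\rangle+\sum_i\int_{\Omega_i}(\Phi-\Phi_i)\psi+\sum_i(\Phi_i-\Phi_1)\int_{\Omega_i}\psi .
\]
Use Proposition \ref{key}(b) for the first term, the preceding bound for the second, and Lemma \ref{zeros} for the third. With \eqref{psi} and $11/28<2/5$, this gives $|\langle u,\psi\rangle|\le CA^{2/5}E+CA^{1/2}$. Letting $\epsilon\to0$ in \eqref{E} and \eqref{split}, we find
\[
\V(w)\le CA^{2/5}\V(w)^{1/2}+CA^{1/2},
\]
and the proposition follows.
\end{proof}

\subsection{Length estimates}\label{ss:length}

\begin{proof}[Proof of Theorem \ref{A}, except its last sentence]
The first inequality is \eqref{lip}, and the second is trivial. Modulo the mapping class group, the pairs $(\sigma,q)$ with systole at least $\varepsilon$ and $a(q)=1$ form a compact set. Near a given pair, $g_q\ge c\sigma$ outside fixed small disjoint discs about the zeros, and every essential loop has $\sigma$-length at least $c$ outside these discs. So the systole of $g_q$ is bounded below on this compact set. By scaling, $g\ge g_q$ and \eqref{area}, condition \eqref{thick} holds along the rays, with $\kappa=\kappa(\mathscr G,\varepsilon)$, once $A_t\ge A_*\ge2A_0$.

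Rays are straight half-lines in $\mathcal E$. By compactness and Theorem \ref{C}, the part of a ray where $A_t\le A_*$ has length at most $C$. On the rest, $t\dot A/A=\frac13-\bar w\ge\frac16$. So \eqref{G}, \eqref{w} and Proposition \ref{main} give
\[
G(\dot g,\dot g)^{1/2}=\Big(\frac{\dot A^2}{A^2}+\frac{\V(w)}{t^2A}\Big)^{1/2}\le\big(1+CA^{-1/5}\big)\frac{\dot A}A .
\]
Integration proves the third inequality. It shows that the nondecreasing function $\Len(0,t)-\log A_t$ converges, with error $O(A_t^{-1/5})$. Finally $A_t=t^{1/3}a(q)+O(1)$ by \eqref{area}, and all metrics in $\T$ have area $A_0$. This gives the two asymptotic formulas.
\end{proof}

\section{Paths of finite length}\label{s:finite}

\subsection{Obstructions}
By Fatou's lemma, $a(q)\in[0,\infty]$ is lower semicontinuous on $\overline Q$. It is homogeneous and positive off the zero section, so its sublevel sets are compact. At a noded point it is finite exactly when there is no pole of order three. By \eqref{lip} and \eqref{area}, a path of finite length stays in one of these sublevel sets. Hence all its noded accumulation points have zero residues.

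If it has none, then its systole stays bounded below, so it stays in a set that is compact modulo the mapping class group. By Theorem \ref{C}, the closed $\dist_G$-balls of some fixed radius about points of this set are compact. So the path converges in $\B$. To prove Theorem \ref{B}, it remains to construct the paths.

\subsection{Plumbing}\label{ss:plumb}
Let $(\Sigma_0,q_0)$ be noded with zero residues. Constants may now depend on this pair. Open every node by the identification $zz'=\zeta$, using the same parameter $\zeta$. Regular cubic differentials form a holomorphic vector bundle (see \cite{Lo3}), so $q_0$ extends to a holomorphic family. Off the collars the surface is fixed and $q$ is holomorphic in $\zeta$. On a collar, $q=\alpha(z,z')(dz/z)^3$, with $\alpha$ holomorphic and $\alpha(0,0)=0$.

Take $\zeta=e^{-L}$ with $L$ large, and write $z=e^{-x-iy}$, $0<x<L$. Put $\rho=1/(1+\min(x,L-x))$ on the collars and $\rho=1$ elsewhere. The hyperbolic metric $\sigma$ is uniformly comparable to $\rho^2(dx^2+dy^2)$ on the collars, and to a fixed metric elsewhere \cite{Ma,Wo2}. Its systole is comparable to $1/L$, and
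\[
|q|_\sigma^2\le C\rho^{-6}e^{-2/\rho}\le C\rho .
\]
The maximum principle gives $\sigma\le g\le C\sigma$. It follows that $k\ge c$. Otherwise, by \eqref{H}, the universal cover would contain arbitrarily large, almost flat balls, contradicting the exponential growth of area for $\sigma$. So Theorem \ref{D} applies uniformly. Also $\lambda_1(g)\ge c/L$, since $\lambda_1(\sigma)$ is at least $c(\mathscr G)$ times the systole \cite{SWY}.

Let $\beta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Identify the surfaces by the flow of $\partial_L+\beta(x/L)\partial_x$ on the collars, and by the identity elsewhere. A dot denotes the derivative along this flow. If $g=e^\nu(dx^2+dy^2)$ on the collars, then
\[
\dot g=fg+h,\qquad h=L^{-1}\beta'(x/L)\,e^\nu(dx^2-dy^2),
\]
where $f=\dot\nu+L^{-1}\beta'$ on the collars and $h=0$ elsewhere.

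The tensor $h$ is supported in the middle thirds of the collars, which have area $O(1/L)$. Near them, $\nu+2\log L$ is bounded and has bounded $g$-Laplacian. So $|\nabla\nu|_g\le C$ by the interior gradient estimate on the universal cover. Hence $\|h\|_{H^1}\le CL^{-3/2}$.

The variation of curvature is $\dot K=\frac12(\dv\dv h-\Delta f)+kf$. Differentiating Wang's equation therefore gives
\begin{equation}\label{lin}
(-\Delta+6-4k)f=P-\dv\dv h .
\end{equation}
On the collars,
$P=4e^{-3\nu}\big(\partial_L|\alpha|^2+3L^{-1}\beta'|\alpha|^2\big)$,
with $\partial_L$ taken along the flow. There $|\dot z|+|\dot z'|\le2e^{-L/3}$, and $|\alpha|\le Ce^{-L/3}$ on the support of $\beta'$. Off the collars, $P=O(e^{-L})$. Thus $|P|\le Ce^{-L/4}$ everywhere.

Let $\log\varpi$ be the $g$-distance to the middle thirds. The diameter is $O(\log L)$, so $\varpi\le L^C$. The injectivity radius of $\sigma$ is comparable to $\rho$, and its logarithm is $1$-Lipschitz, so $\varpi\ge cL\rho$. Multiply \eqref{lin} by $\varpi^2f$ and use $6-4k\ge2$. This gives
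\[
\|\varpi f\|+\|f\|_{H^1}\le C\big(\|h\|_{H^1}+\|\varpi P\|\big)\le CL^{-3/2}.
\]
Since $1-k\le C\rho\le C\varpi/L$, we get $\|(1-k)f\|\le CL^{-5/2}$. Now rewrite \eqref{lin} as $2f=\Delta f-\dv\dv h+P-4(1-k)f$. It follows that
\[
\|f-\bar f\|_{-1}\le C\big(\|\nabla f\|+\|\nabla h\|+\lambda_1^{-1/2}\|P-4(1-k)f\|\big)\le CL^{-3/2}.
\]

The function $\dot g(\xi,\xi)$ has fiber average $f$ and $H^1$ norm $O(L^{-3/2})$. Theorem \ref{D} and \eqref{G} give $G(\dot g,\dot g)\le CL^{-3}$. So the length of the path beyond $L$ is $O(L^{-1/2})$. If $q_0\ne0$, then $A-A_0=\int2|q|_g^2\ge c$, and \eqref{lip} keeps the path at a positive distance from $\T$. This completes the proof of Theorem \ref{B}.\qed

\subsection{Rays from thin surfaces}\label{ss:thin}
The following proposition proves the last sentence of Theorem \ref{A}.

\begin{prop}
There are pairs $(\sigma_L,q_L)$, with systole comparable to $1/L$, whose rays satisfy $A_2\le C$ and $\Len(1,2)\ge c\sqrt L$ for large $L$.
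\end{prop}

\begin{proof}
Let $\Sigma_0$ consist of two components joined at one node. Choose $q_0$ with zero residue, nonzero on the first component and zero on the second, and plumb as in Section \ref{ss:plumb}. For $1\le t\le2$, the metrics $g_t$ have bounded area and satisfy the hypotheses of Theorem \ref{D} uniformly.

By \eqref{w}, $f=\frac13-w\ge0$ solves $(-\Delta+6-4k)f=2(1-k)$. So $\|f\|_{H^1}\le C$ and $\int f\ge c$. Let $\psi$ equal $\beta(x/L)$ on the collar, $0$ on the first side and $1$ on the second. Then $\|\nabla\psi\|^2\le C/L$ and $\int\psi\ge c$. Moreover $1-k\to0$ uniformly on the support of $\psi$ as $L\to\infty$. Testing the equation for $f$ against $\psi$ gives $\int f\psi\to0$.

Hence $|\langle f-\bar f,\psi\rangle|\ge c$, and $\|f-\bar f\|_{-1}\ge c\sqrt L$. The lower bound in Theorem \ref{D} gives $\V(f)\ge cL-C$, and \eqref{G} finishes the proof.
\end{proof}

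\begin{thebibliography}{SWY}
\bibitem[BBT]{BBT} P. B\'alint, H. Bruin and D. Terhesiu, \emph{Periodic Lorentz gas with small scatterers}, arXiv:2107.10529.
\bibitem[BH]{BH} Y. Benoist and D. Hulin, \emph{Cubic differentials and finite volume convex projective surfaces}, Geom. Topol. 17 (2013).
\bibitem[Bl]{Bl} P. Bleher, \emph{Statistical properties of two-dimensional periodic Lorentz gas with infinite horizon}, J. Stat. Phys. 66 (1992).
\bibitem[DE]{DE} X. Dai and N. Eptaminitakis, \emph{The covariance metric in the Blaschke locus}, arXiv:2301.05289.
\bibitem[DW]{DW} D. Dumas and M. Wolf, \emph{Polynomial cubic differentials and convex polygons in the projective plane}, Geom. Funct. Anal. 25 (2015).
\bibitem[GKL]{GKL} C. Guillarmou, G. Knieper and T. Lefeuvre, \emph{Geodesic stretch, pressure metric and marked length spectrum rigidity}, Ergodic Theory Dynam. Systems 42 (2022).
\bibitem[GM]{GM} C. Guillarmou and F. Monard, \emph{Reconstruction formulas for X-ray transforms in negative curvature}, Ann. Inst. Fourier 67 (2017).
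\bibitem[GK]{GK} V. Guillemin and D. Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology 19 (1980).
\bibitem[HP]{HP} M. Hirsch and C. Pugh, \emph{Smoothness of horocycle foliations}, J. Differential Geom. 10 (1975).
\bibitem[Lab]{Lab} F. Labourie, \emph{Flat projective structures on surfaces and cubic holomorphic differentials}, Pure Appl. Math. Q. 3 (2007).
\bibitem[Liv]{Liv} C. Liverani, \emph{On contact Anosov flows}, Ann. of Math. 159 (2004).
\bibitem[Lo1]{Lo1} J. Loftin, \emph{Affine spheres and convex $\mathbb{RP}^n$-manifolds}, Amer. J. Math. 123 (2001).
\bibitem[Lo2]{Lo2} J. Loftin, \emph{Flat metrics, cubic differentials and limits of projective holonomies}, Geom. Dedicata 128 (2007).
\bibitem[Lo3]{Lo3} J. Loftin, \emph{Convex $\mathbb{RP}^2$ structures and cubic differentials under neck separation}, J. Differential Geom. 113 (2019).
\bibitem[Ma]{Ma} H. Masur, \emph{Extension of the Weil--Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. 43 (1976).
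\bibitem[Mc]{Mc} C. McMullen, \emph{Thermodynamics, dimension and the Weil--Petersson metric}, Invent. Math. 173 (2008).
\bibitem[Moy]{Moy} J. Moy, \emph{Spectral gap for Pollicott--Ruelle resonances on random coverings of Anosov surfaces}, arXiv:2602.03726.
\bibitem[Mu]{Mu} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. 44 (1972).
\bibitem[OT]{OT} C. Ouyang and A. Tamburelli, \emph{Limits of Blaschke metrics}, Duke Math. J. 170 (2021).
\bibitem[SWY]{SWY} R. Schoen, S. Wolpert and S.-T. Yau, \emph{Geometric bounds on the low eigenvalues of a compact surface}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem[Ti]{Ti} R. Tiedra de Aldecoa, \emph{Spectral properties of horocycle flows for surfaces of constant negative curvature}, arXiv:1506.06388.
\bibitem[Wo1]{Wo1} S. Wolpert, \emph{Noncompleteness of the Weil--Petersson metric for Teichm\"uller space}, Pacific J. Math. 61 (1975).
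\bibitem[Wo2]{Wo2} S. Wolpert, \emph{The hyperbolic metric and the geometry of the universal curve}, J. Differential Geom. 31 (1990).
\end{thebibliography}

\end{document}
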